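\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[A short proof of Chu's theorem]{A short proof of Chu's theorem on
generalized non-elliptic Schr\"{o}dinger maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_t^P$ be the Schr\"{o}dinger-type evolution whose symbol is a real
polynomial $P$. Chu recently identified classes of symbols for which a local
maximal estimate for $T_t^P$ on $H^s(\bR^n)$ requires $s\geq (d-1)/(2d)$, or even
$s\geq 1/2$; here $d$ measures a gap in the powers of one variable in the leading
form of $P$. We give a self-contained proof of the full theorem in about a page.
The proof uses only the restriction of the leading form to a single line, and so
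it applies to more symbols. For instance, $s\geq 1/2$ is necessary for
$X_1^k+\cdots+X_n^k$ whenever $k$ is odd and $3\leq k\leq n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\bR[X_1,\ldots,X_n]$ have degree $k\geq 2$, and let $P_k$ be its leading
form, that is, the sum of its terms of degree $k$. The equation
$\partial_t\psi=iP(-i\nabla)\psi$ with initial data $f$ is solved by
\[
  T_t^Pf(x)=\frac{1}{(2\pi)^n}\int_{\bR^n}\hat f(\xi)\,e^{i(x\cdot\xi+tP(\xi))}\,d\xi .
\]
Carleson's problem \cite{Car80} is to decide for which $s$ one has $T_t^Pf\to f$
almost everywhere as $t\to0$, for every $f\in H^s(\bR^n)$. By standard arguments
(see \cite[Appendix A]{Pie20}), such convergence is ruled out once one disproves
the maximal estimate
\begin{equation}\label{eqn:maximal}
  \Big\|\sup_{0<t<1}|T_t^Pf|\Big\|_{L^1(B_n(0,1))}\leq C_s\|f\|_{H^s(\bR^n)}
  \qquad\text{for all } f\in H^s(\bR^n).
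\end{equation}

For $P=X_1^2+\cdots+X_n^2$ the critical exponent is $n/(2(n+1))$. This is due to
Carleson and to Dahlberg and Kenig \cite{Car80,DK82} when $n=1$, and to Bourgain
\cite{Bou16}, Du, Guth, and Li \cite{DGL17}, and Du and Zhang \cite{DZ19} when
$n\geq2$. For a nondegenerate indefinite quadratic form, Rogers, Vargas, and Vega
\cite{RVV06} found the larger critical exponent $1/2$.

In higher degree, $s\geq1/4$ is necessary by work of Sj\"olin \cite{Sjo98}.
Ben-Artzi and Devinatz \cite{BD91} obtained convergence for $s>1/2$ whenever $P$ is
of principal type, meaning that $|\nabla P(\xi)|\gg|\xi|^{k-1}$ for large $|\xi|$.
Necessary conditions above $1/4$ were derived from exponential sums by An, Chu, and
Pierce \cite{ACP23} for diagonal forms, and then for wider classes by Eceizabarrena
and Ponce-Vanegas \cite{EPV22} and by Chu and Pierce \cite{CP23}. Most recently, Chu
extended the example of \cite{RVV06} to higher degree. Her result
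\cite[Theorems 1.1 and 1.2]{Chu26} is the subject of this paper. To state it, put
\[
  s_d=\frac{d-1}{2d}\quad(2\leq d<\infty),\qquad s_\infty=\frac12 .
\]

\begin{thm}[Chu]\label{thm:chu}
Let $n\geq2$ and $2\leq d\leq k$. Let $P\in\bR[X_1,\ldots,X_n]$ have degree $k$, and
write
\[
  P_k=\sum_{i=0}^kX_1^i\,Q_{k-i}(X_2,\ldots,X_n),
\]
with $Q_j$ a form of degree $j$, possibly zero. Assume that for some set of variables
$\Sigma\subsetneq\{X_2,\ldots,X_n\}$,
\begin{enumerate}
\item[(i)] the forms $Q_{k-i}$ with $2\leq i\leq d-1$ involve only variables in $\Sigma$;
\item[(ii)] some monomial occurring in $Q_{k-1}$ involves no variable in $\Sigma$.
\end{enumerate}
Then \eqref{eqn:maximal} implies $s\geq s_d$. If in addition $Q_{k-i}\equiv0$ for all
$d\leq i\leq k$, then \eqref{eqn:maximal} implies $s\geq s_\infty$.
\end{thm}

The case $\Sigma=\emptyset$, in which $Q_{k-1}\not\equiv0$ and $Q_{k-i}\equiv0$ for
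$2\leq i\leq d-1$, is \cite[Theorem 1.1]{Chu26}. Our purpose is to give a simpler
proof of Theorem \ref{thm:chu}. It is easiest to prove a more general statement,
which refers to no coordinate system.

\begin{thm}\label{thm:line}
Let $n,k\geq2$ and $2\leq d\leq\infty$, and let $P\in\bR[X_1,\ldots,X_n]$ have degree
$k$. Assume that there are $a,v\in\bR^n$ and a real number $b\neq0$ such that
\begin{equation}\label{eqn:line}
  P_k(a+uv)=P_k(a)+bu+O(|u|^d)\qquad\text{for } -1\leq u\leq1,
\end{equation}
where $d=\infty$ means that the error term is absent. Then \eqref{eqn:maximal}
implies $s\geq s_d$.
\end{thm}

Since one line is all that is needed, the hypothesis is often easy to check. We
record two consequences.

\begin{cor}\label{cor:diagonal}
Let $n\geq2$, let $k\geq3$ be odd, and let $P$ have leading form
$X_1^k+\cdots+X_n^k$. Then \eqref{eqn:maximal} implies $s\geq1/2$ if $n\geq k$, and
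$s\geq n/(2(n+1))$ if $n<k$.
\end{cor}

The necessary conditions in \cite{ACP23} and \cite[Corollary 1.4]{Chu26} for this
form are $s\geq\frac14+\frac{n-1}{4((k-1)n+1)}$ and $s\geq\frac13$, respectively.
These symbols are of principal type, so by \cite{BD91} the critical exponent for
convergence is exactly $1/2$ when $n\geq k$.

\begin{cor}\label{cor:sign}
Let $n,k\geq2$. Assume that $P_k$ takes both positive and negative values on $\bR^n$
and is not a constant multiple of a power of a linear form. Then
\eqref{eqn:maximal} implies $s\geq1/2$ if $k=2$, and $s\geq1/3$ if $k\geq3$.
\end{cor}

This contains \cite[Corollaries 1.3--1.5]{Chu26}, which concern forms that are
diagonal in two of the variables, and generic binary forms of odd degree.

\subsection{Method of proof}
We take $\hat f$ to be the indicator function of a tube of radius $1$ and length
about $R^{1-1/d}$, centred at $Ra$ and parallel to $v$. At times $t\ll R^{1-k}$, an
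error of size $O(R^{k-1})$ in the symbol is affordable. To this accuracy, the value
of $P$ at a point of the tube equals the value of $P_k$ at a neighbouring point of
the axis, and by \eqref{eqn:line} the latter is an affine function along the axis.
A suitable $t=t(x)$ cancels the slope. The whole phase is then nearly constant, so
the integral defining $T_t^Pf(x)$ is comparable to the volume of the tube.

The geometry of this example is not new. The dimensions of the frequency support
and the choice of time are essentially those of Chu \cite{Chu26}, who builds on
\cite{RVV06,Pie20,CP23}. Integrating a nearly constant phase over a box is the
classical Knapp argument. For the symbol $X_1X_2$ it is carried out in this form by
Li, Wang, and Yan \cite[\S3]{LWY20}, who credit the idea to \cite{RVV06}.

What we simplify is the proof that the example works for a general symbol. In
\cite[\S3]{Chu26}, the symbol is expanded in all $n$ variables about the centre of
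the support. The remainder is removed by an iterated integration by parts taken from
\cite{CP23}, a main term is evaluated by Fourier inversion, and the error is
estimated case by case according to the multi-index. Comparing $P$ with $P_k$ on
the axis replaces that expansion and its cases by the one-line estimate
\eqref{eqn:symbol}. Since $\hat f\geq0$, this bound on the size of the error is
enough: we estimate no derivatives and compute no main term. The Schwartz--Zippel
count of \cite[Lemma 2.1]{Chu26} is not needed either, as $a$ may be any real point.

\subsection{Outline of paper}
The test functions are introduced in \S\ref{sec:def}, and their evolution is bounded
from below in \S\ref{sec:lower}. Both theorems follow in \S\ref{sec:proof}. The
corollaries, on which nothing else depends, are treated in \S\ref{sec:special}.

\subsection{Notation}
We write $B_n(0,1)$ for the unit ball of $\bR^n$ and $|U|$ for the Lebesgue measure
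of a set $U$, and we normalize
$\|f\|_{H^s(\bR^n)}^2=(2\pi)^{-n}\int(1+|\xi|^2)^s|\hat f(\xi)|^2\,d\xi$. Constants
implied by $\ll$, $\gg$, and $O(\cdot)$ may depend on $n,P,a,v,b,d,s$, but never on
$R,x,t,\xi$. We set $1/\infty=0$, so that $2s_d=1-1/d$ in all cases.

\section{The test functions}\label{sec:def}

Assume \eqref{eqn:line}, and note that $v\neq0$ because $b\neq0$. For $R\geq1$, let
\[
  U=\{R(a+uv)+w:\ u\in\bR,\ w\in\bR^n,\ |u|\leq R^{-1/d},\ |w|\leq1\},
\]
and define $f=f_R$ by $\hat f=\mathbf 1_U$. The set $U$ is the unit neighbourhood of
a segment of length $2|v|R^{2s_d}$, and $|\xi|\ll R$ on $U$. Hence, for $s\geq0$,
\begin{equation}\label{eqn:norm}
  |U|\gg R^{2s_d},\qquad \|f\|_{H^s(\bR^n)}\ll R^s|U|^{1/2}.
\end{equation}
(If Schwartz data are preferred, any smooth $\hat f$ with $0\leq\hat f\leq\mathbf 1_U$
and $\int\hat f\geq|U|/2$ will do, at the cost of a factor $2$ below.)

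\section{A lower bound for $|T_t^Pf(x)|$}\label{sec:lower}

\begin{prop}\label{prop:lower}
There is a constant $0<c<1$, independent of $R$, such that for every $x$ in the
half-ball $\Omega=\{x\in\bR^n:|x|<c,\ b\,(x\cdot v)<0\}$, the time
\[
  t=-\frac{x\cdot v}{bR^{k-1}}
\]
lies in $(0,1)$ and satisfies $|T_t^Pf(x)|\geq\frac12(2\pi)^{-n}|U|$.
\end{prop}

\begin{proof}
Expanding in powers of $R$ gives $P(Ry+w)=R^kP_k(y)+O(R^{k-1})$, uniformly for $y$
and $w$ in bounded sets. Let $\xi=R(a+uv)+w\in U$. Taking $y=a+uv$, and then using
\eqref{eqn:line} with $|u|\leq R^{-1/d}$, we obtain
\begin{equation}\label{eqn:symbol}
  P(\xi)=R^kP_k(a+uv)+O(R^{k-1})=R^kP_k(a)+bR^ku+O(R^{k-1}).
\end{equation}
Our choice of $t$ gives $tbR^k=-R\,(x\cdot v)$ and $|t|R^{k-1}\ll|x|$. Therefore
\begin{align*}
  tP(\xi)&=tR^kP_k(a)-Ru\,(x\cdot v)+O(|x|),\\
  x\cdot\xi&=R\,(x\cdot a)+Ru\,(x\cdot v)+O(|x|).
\end{align*}
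The terms in $u$ cancel on adding, so $x\cdot\xi+tP(\xi)=\theta+O(|x|)$ on $U$, where
$\theta=tR^kP_k(a)+R\,(x\cdot a)$ does not depend on $\xi$. Fix
$0<c<\min(1,|b|/|v|)$ so small that this error is at most $1$ in absolute value when
$|x|<c$. Then for $x\in\Omega$ we have $0<t<1$ and
\[
  (2\pi)^n|T_t^Pf(x)|\geq\operatorname{Re}\int_Ue^{i(x\cdot\xi+tP(\xi)-\theta)}\,d\xi
  \geq|U|\cos1\geq\tfrac12|U|.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:chu} and \ref{thm:line}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The half-ball $\Omega\subset B_n(0,1)$ does not depend on $R$. For $s\geq0$,
Proposition \ref{prop:lower} and \eqref{eqn:norm} thus give
\[
  \frac{\|\sup_{0<t<1}|T_t^Pf_R|\|_{L^1(B_n(0,1))}}{\|f_R\|_{H^s(\bR^n)}}
  \gg\frac{|U|}{R^s|U|^{1/2}}\gg R^{s_d-s}.
\]
If $0\leq s<s_d$, the ratio tends to infinity with $R$. The same is then true for
$s<0$, since the $H^s$ norm increases with $s$. So \eqref{eqn:maximal} fails for
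every $s<s_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chu}]
By (ii), $Q_{k-1}$ remains a nonzero polynomial when the variables in $\Sigma$ are
set to zero. So there is a point $a'\in\bR^{n-1}$ whose $\Sigma$-coordinates vanish
and for which $b=Q_{k-1}(a')\neq0$. For $2\leq i\leq d-1$, the form $Q_{k-i}$ is
homogeneous of positive degree in the variables of $\Sigma$ by (i), and so it
vanishes at $a'$. Thus
\[
  P_k(u,a')=Q_k(a')+bu+\sum_{i=d}^kQ_{k-i}(a')\,u^i .
\]
This is \eqref{eqn:line} with $a=(0,a')$ and $v=(1,0,\ldots,0)$. If
$Q_{k-i}\equiv0$ for all $d\leq i\leq k$, the error term is absent. Both assertions
now follow from Theorem \ref{thm:line}.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Proof of Corollary \ref{cor:diagonal}}
We use a real variant of the finite-difference identities familiar from the
``easier'' Waring problem \cite[Chapter XXI]{HW79}, such as
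$(u+1)^3+(u-1)^3-2u^3=6u$. The matrix $(j^i)_{1\leq i,j\leq n}$ is invertible, by
Vandermonde's formula. Hence there are real numbers $c_1,\ldots,c_n$ with
$\sum_jc_jj=1$ and $\sum_jc_jj^i=0$ for $2\leq i\leq n$. As $k$ is odd, we may choose
real $a_j$ with $a_j^k=c_j$. With $v_j=ja_j$, we get
\[
  P_k(a+uv)=\sum_{j=1}^nc_j(1+ju)^k
  =P_k(a)+ku+\sum_{n<i\leq k}\binom ki\Big(\sum_{j=1}^nc_jj^i\Big)u^i .
\]
Theorem \ref{thm:line} applies with $d=n+1$ if $n<k$, and with $d=\infty$ if
$n\geq k$. \qed

\subsection{Proof of Corollary \ref{cor:sign}}
Let $Z$ be the set of real zeros of $P_k$. Suppose first that $P_k(y+uz)=P_k(y)$ for
all $z\in Z$, $y\in\bR^n$, and $u\in\bR$. Then $Z$ is a linear subspace. Its
complement is disconnected, because $P_k$ takes both signs, so $Z$ is the kernel of
a nonzero linear form $\ell$. Choosing $y_0$ with $\ell(y_0)=1$, we find that
$P_k(X)=P_k(\ell(X)y_0)=P_k(y_0)\ell(X)^k$, which is excluded.

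Hence there are $z\in Z$ and $y\in\bR^n$ such that $P_k(y+uz)=\sum_{j=0}^mc_ju^j$
with $m\geq1$ and $c_m\neq0$. Here $m<k$, since the coefficient of $u^k$ is
$P_k(z)=0$. As $\varepsilon\to0^+$, the binary form
\[
  F_\varepsilon(X,Y)=\varepsilon^{m-k}P_k(\varepsilon Xy+Yz)
  =\sum_{j=0}^mc_j\varepsilon^{m-j}X^{k-j}Y^j
\]
converges coefficientwise to $c_mX^{k-m}Y^m$. At $(1,1)$, this monomial has nonzero
gradient, and its Hessian determinant is $-c_m^2m(k-m)(k-1)<0$. Fix $\varepsilon>0$
so small that $F_\varepsilon$ also has nonzero gradient and negative Hessian
determinant at $(1,1)$. Its Hessian quadratic form there vanishes at two linearly
independent vectors, and one of these, say $(p,q)$, is not orthogonal to the
gradient. With $a=\varepsilon y+z$ and $v=\varepsilon py+qz$, the polynomial
\[
  P_k(a+uv)=\varepsilon^{k-m}F_\varepsilon(1+pu,1+qu)
\]
therefore has a nonzero linear term and no quadratic term. Theorem \ref{thm:line}
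applies with $d=3$ if $k\geq3$, and with $d=\infty$ if $k=2$. \qed

\end{document}
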